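\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\depth}{\operatorname{depth}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem*{rem}{Remark}

\title{A short proof of a theorem about\\ maximal Cohen--Macaulay modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $M$ and $N$ be maximal Cohen--Macaulay modules over a Noetherian local
ring. Huneke and Leuschke showed that if there are only $h$ isomorphism
classes of such modules of multiplicity $e(M)+e(N)$, then the $h$th power of
the maximal ideal kills $\Ext^1(M,N)$. Their proof rests on Miyata's theorem
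on apparently split sequences. This note gives a direct proof, which needs
only Nakayama's lemma, Krull's intersection theorem and the long exact
sequence of $\Ext$. The middle terms of the successive multiples of an
extension are told apart by one number, the length of their module of
homomorphisms into a fixed module of finite length. The proof applies to all
finitely generated modules and gives the exponent $h-1$, which cannot be
lowered. Miyata's theorem comes out as a by-product.
\end{abstract}

In what follows $(R,\m)$ is a commutative Noetherian local ring and all
modules are finitely generated. We write $\lambda(L)$ for the length of a
module $L$, and $e(L)$ for its multiplicity, computed in dimension $\dim R$.
We call $L$ \emph{maximal Cohen--Macaulay (MCM)} when
$\depth L\geq\dim R$. The ring has \emph{finite CM type} when its
indecomposable MCM modules fall into finitely many isomorphism classes.
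Auslander \cite{Aus} showed, by means of almost split sequences, that a
complete Cohen--Macaulay local ring of finite CM type has an isolated
singularity. Huneke and Leuschke removed the hypothesis of completeness.
They did so through a bound on the annihilator of $\Ext^1_R(M,N)$ for MCM
modules $M$ and $N$ \cite[Theorem~1]{HL}, which is Corollary~\ref{HL} below
and is the subject of this note. (The second half of \cite{HL}, on the
$F$-signature, is independent of this bound and is not considered here.)

The proof in \cite{HL} finds an extension $\chi$ and an element $r\in\m$ for
which $\chi$ and $r\chi$ have isomorphic middle terms. From a pushout
diagram it builds a third exact sequence, which splits by a theorem of
Miyata \cite{Mi}: a short exact sequence splits as soon as its middle term
is isomorphic to the direct sum of its ends. The splitting is then used to
show that $\chi$ is divisible by every power of $r$. Later treatments also
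go through Miyata's theorem or a variant of it. Striuli \cite{Str} extended
that theorem to a criterion for splitting modulo an ideal, and obtained
further information on $\Ext^1_R(M,N)$ under the hypothesis of \cite{HL}.
The account of Leuschke and Wiegand \cite[Chapter~7]{LW} begins with
Miyata's theorem, and Puthenpurakal \cite{Pu} carries the argument of
\cite{HL} over to complexes by way of an analogue of it.

The proof below uses no splitting criterion, no auxiliary extension and no
divisibility argument. We choose one module $X$ of finite length and check
that $\lambda(\Hom_R(E,X))$ strictly increases as $E$ runs through the
middle terms in question. The ingredients are old. Counting lengths of
$\Hom$ and reducing modulo powers of $\m$ are the two ideas in the usual
proof of Miyata's theorem (see \cite[Theorem~7.1]{LW}). The modules $D_i$
in our proof are values of Auslander's covariant defect
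\cite[Section~IV.4]{ARS}, and the failure of a length function to be
additive on extensions is studied in \cite{DDD}. What we add is the
observation that multiplying an extension by $r$ multiplies its defect by
$r$, so that Nakayama's lemma can be applied to the defect. This proves the
whole theorem with about the effort usually spent on Miyata's theorem
alone. The novelty claimed is in the proof only. The exponent $h-1$ and the
formulation by middle terms can also be extracted from the argument of
\cite{HL}; for the latter compare \cite{LW,Sta}.

Theorem~\ref{main} uses three textbook facts. For a module $L$, Nakayama's
lemma says that $\m L\neq L$ if $L\ne0$, and Krull's intersection theorem
says that $\bigcap_t\m^tL=0$. The third fact is the long exact sequence.
Each $\chi\in\Ext^1_R(M,N)$ is the class of an exact sequence
$0\to N\to E\to M\to0$, whose \emph{middle term} is $E$. For every module
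$X$ the sequence
\begin{equation}\label{les}
0\to\Hom_R(M,X)\to\Hom_R(E,X)\to\Hom_R(N,X)
\xrightarrow{\,f\mapsto f_*\chi\,}\Ext^1_R(M,X)
\end{equation}
is exact, where $f_*$ is the $R$-linear map $\Ext^1_R(M,f)$.

\section{Middle terms}

\begin{thm}\label{main}
Let $M$ and $N$ be finitely generated modules over a Noetherian local ring
$(R,\m)$. Suppose that the middle terms of the elements of $\Ext^1_R(M,N)$
fall into at most $h$ isomorphism classes. Then
$\m^{h-1}\Ext^1_R(M,N)=0$.
\end{thm}

\begin{proof}
Suppose that $\eta=r_1\cdots r_{h-1}\chi\neq0$ for some
$\chi\in\Ext^1_R(M,N)$ and $r_1,\dots,r_{h-1}\in\m$. Put $r_h=0$, and let
$E_i$ be the middle term of $r_1\cdots r_i\chi$ for $0\leq i\leq h$. We
show that these $h+1$ modules are pairwise nonisomorphic.

First we choose $X$. Let $F$ be a resolution of $M$ by free modules of
finite rank, and put $C=\Hom_R(F,N)$. Represent $\eta$ by a cocycle
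$z\in C^1$, and let $B\subseteq C^1$ be the module of coboundaries. Since
$z\notin B$, Krull's intersection theorem for $C^1/B$ gives a $t$ with
$z\notin B+\m^tC^1$. Let $\pi\colon N\to X=N/\m^tN$ be the projection. As
$\Hom_R(F,X)=C/\m^tC$, the choice of $t$ says that $\pi_*\eta\neq0$ in
$\Ext^1_R(M,X)$.

Now we count. Let $D=\{f_*\chi : f\in\Hom_R(N,X)\}$ and
$D_i=r_1\cdots r_iD$. Since each $f_*$ is $R$-linear, $D_i$ is the image of
the last map in the sequence (\ref{les}) for $r_1\cdots r_i\chi$. Since $X$
has finite length, so do the $\Hom$ modules in that sequence, and
\begin{equation}\label{count}
\lambda(\Hom_R(E_i,X))
=\lambda(\Hom_R(M,X))+\lambda(\Hom_R(N,X))-\lambda(D_i).
\end{equation}
The modules $D_0,\dots,D_{h-1}$ all contain $\pi_*\eta\neq0$, and
$D_{i+1}=r_{i+1}D_i\subseteq\m D_i$. Nakayama's lemma therefore gives
$$D_0\supsetneq D_1\supsetneq\cdots\supsetneq D_h .$$
By (\ref{count}), the $h+1$ numbers $\lambda(\Hom_R(E_i,X))$ are distinct.
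So no two of the $E_i$ are isomorphic, contrary to hypothesis.
\end{proof}

The theorem of Huneke and Leuschke is the following special case.

\begin{cor}\label{HL}
Let $M$ and $N$ be MCM modules of multiplicities $m$ and $n$ over a
Noetherian local ring $(R,\m)$. Suppose that the MCM modules of
multiplicity $m+n$ form a finite number $h$ of isomorphism classes. Then
$\Ext^1_R(M,N)$ is killed by $\m^{h-1}$, hence by $\m^h$, and has finite
length.
\end{cor}

\begin{proof}
Every middle term is MCM by the depth lemma, and has multiplicity $m+n$
because multiplicity is additive. Thus Theorem~\ref{main} applies. A
finitely generated module killed by a power of $\m$ has finite length.
\end{proof}

The applications in \cite[Section~1]{HL} follow from this statement as they
do there. We recall the best known one, with the deduction given in
\cite{HL}.

\begin{cor}
If $(R,\m)$ is Cohen--Macaulay of finite CM type, then $R_\p$ is regular
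for every prime $\p\neq\m$.
\end{cor}

\begin{proof}
An MCM module of multiplicity $s$ is a direct sum of at most $s$
indecomposable MCM modules, so there are finitely many of each
multiplicity, up to isomorphism. Let $M$ be a $(\dim R)$th syzygy of
$R/\p$, and take an exact sequence $0\to N\to R^b\to M\to0$. Both $M$ and
$N$ are MCM, so $\Ext^1_R(M,N)_\p=0$ by Corollary~\ref{HL}. The sequence
therefore splits at $\p$, and $M_\p$ is free. Hence the residue field of
$R_\p$ has finite projective dimension, and $R_\p$ is regular by the
Auslander--Buchsbaum--Serre theorem.
\end{proof}

\begin{rem}
Theorem~\ref{main} also holds for finitely generated left modules over a
module-finite $R$-algebra $\Lambda$, commutative or not, and in particular
over the orders considered in \cite{Aus}. In the proof one takes $F$ free
over $\Lambda$, forms $\Hom$ and $\Ext$ over $\Lambda$, and continues to
measure lengths over $R$. Nothing else changes.
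\end{rem}

\section{Split extensions}

The splitting statements on which the earlier proof relies were not used
above, but the same count yields them. The first is the central step in the
proof of \cite[Theorem~1]{HL}.

\begin{prop}\label{split}
Let $\chi\in\Ext^1_R(M,N)$ and $r\in\m$. If $\chi$ and $r\chi$ have
isomorphic middle terms, then $\chi=0$.
\end{prop}

\begin{proof}
Suppose that $\chi\neq0$. Choose $X$ and define $D$ as in the proof of
Theorem~\ref{main}, with $\eta=\chi$, so that $D\neq0$. The count
(\ref{count}) for $\chi$ and for $r\chi$ gives $\lambda(D)=\lambda(rD)$.
Hence $D=rD$, which contradicts Nakayama's lemma.
\end{proof}

\begin{cor}[Miyata \cite{Mi}]
An exact sequence $0\to N\to E\to M\to0$ of finitely generated $R$-modules
with $E\cong M\oplus N$ splits.
\end{cor}

\begin{proof}
Take $r=0$ in Proposition~\ref{split}.
\end{proof}

Finally, the exponent in Theorem~\ref{main} is the best possible for every
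$h\geq2$.

\begin{eg}
Let $R$ be a discrete valuation ring with $\m=(x)$, and let
$M=N=R/(x^s)$ with $s\geq1$. A middle term has length $2s$ and is generated
by two elements, so it is isomorphic to $R/(x^i)\oplus R/(x^{2s-i})$ for
some $0\leq i\leq s$. We may therefore take $h=s+1$. The module
$\Ext^1_R(M,N)\cong R/(x^s)$ is not killed by $\m^{h-2}$.

The exponent $h-1$ cannot be lowered in Corollary~\ref{HL} either. Let
$R=k[x]/(x^2)$, where $k$ is a field, and let $M=N=k$. The MCM modules of
multiplicity $2$ are $R$ and $k^2$, so $h=2$, while
$\Ext^1_R(k,k)\cong k\neq0$.
\end{eg}

\begin{thebibliography}{99}

\bibitem{Aus}
M.~Auslander, \emph{Isolated singularities and existence of almost split
sequences}, Representation Theory II (Ottawa, 1984), Lecture Notes in Math.
1178, Springer, Berlin, 1986, pp.~194--242.

\bibitem{ARS}
M.~Auslander, I.~Reiten and S.~O. Smal\o, \emph{Representation Theory of
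Artin Algebras}, Cambridge Stud. Adv. Math. 36, Cambridge University Press,
1995.

\bibitem{DDD}
H.~Dao, S.~Dey and M.~Dutta, \emph{Exact subcategories, subfunctors of
$\Ext$, and some applications}, arXiv:2205.15297.

\bibitem{HL}
C.~Huneke and G.~J. Leuschke, \emph{Two theorems about maximal
Cohen--Macaulay modules}, Math. Ann. \textbf{324} (2002), 391--404;
arXiv:math/0404204.

\bibitem{LW}
G.~J. Leuschke and R.~Wiegand, \emph{Cohen--Macaulay Representations},
Math. Surveys Monogr. 181, Amer. Math. Soc., Providence, RI, 2012.

\bibitem{Mi}
T.~Miyata, \emph{Note on direct summands of modules}, J. Math. Kyoto Univ.
\textbf{7} (1967), 65--69.

\bibitem{Pu}
T.~J. Puthenpurakal, \emph{On a generalization of two results of Happel to
commutative rings}, arXiv:2208.12137.

\bibitem{Sta}
J.~Stangle, \emph{Auslander's theorem and $n$-isolated singularities},
arXiv:2101.08294.

\bibitem{Str}
J.~Striuli, \emph{On extensions of modules}, J. Algebra \textbf{285}
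(2005), 383--398.

\end{thebibliography}

\end{document}
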